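\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\Ah}{A^{\rm hom}}
\newcommand{\ess}{\sigma_{\rm ess}}
\newcommand{\tto}{\stackrel{2}{\rightarrow}}

\begin{document}

\title{\textbf{Spectral convergence for high contrast periodic problems with a defect via an intertwining estimate}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_\e$ be a divergence form operator in $\R^n$ whose $\e$-periodic coefficients have double porosity contrast and are altered on a fixed bounded domain. A theorem of Cherdantsev, which incorporates an error bound of Kamotski and Smyshlyaev, states that $A_\e$ tends to a two-scale operator $A_0$ in the strong two-scale resolvent sense, that the spectra converge, and that isolated eigenvalues converge with their multiplicities at the rate $\e^{1/2}$. We give a short proof of the whole theorem. It rests on one estimate: periodic unfolding, cut off in the cells that meet the boundary of the defect, intertwines the two resolvents up to $O(\e^{1/2})$ in operator norm. The proof needs no decay of eigenfunctions, no two-scale compactness and no information about the defect-free operators. The inclusions need only be Lipschitz.
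\end{abstract}

\section{Introduction}

This paper concerns a stiff matrix with small soft periodic inclusions, in which a bounded region has been replaced by a third material. Such a defect can trap waves at frequencies forbidden in the surrounding medium, as the core of a photonic crystal fibre does. We study the corresponding elliptic operator $A_\e$ as the period $\e$ tends to zero, the coefficient in the inclusions being of order $\e^2$.

Without a defect the limit of the spectrum was found by Hempel and Lienau \cite{HL} and by Zhikov \cite{Zh1,Zh2}, who identified the two-scale limit operator. With a defect, Kamotski and Smyshlyaev \cite{KS} showed by a boundary layer analysis that an eigenvalue of the limit operator $A_0$ in a spectral gap lies within $C\e^{1/2}$ of an eigenvalue of $A_\e$. Cherdantsev \cite[Theorem 2.1]{Ch} completed the picture. He proved an Agmon type decay estimate, uniform in $\e$, deduced two-scale compactness of the eigenfunctions, and showed that the defect does not change the essential spectrum of the limit operator. He then combined these results with \cite{KS}, with Zhikov's theorem, and with the stability of the essential spectrum for fixed $\e$ from \cite{FK}. The same strategy was later applied to random media \cite{CCV}.

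We prove Cherdantsev's theorem without any of these ingredients. Write $R_\e$ and $R_0$ for the two resolvents, and $J_\e$ for the unfolding operator with the cells along the boundary of the defect left out. By testing each resolvent equation with the solution of the other we obtain
\[
\|J_\e R_\e-R_0J_\e\|\le C\e^{1/2}.
\]
The soft parts of the two forms cancel exactly in this computation, and what remains is the classical first order corrector estimate. The cells left out decouple into Dirichlet problems on single inclusions. Now unfolding preserves the norm of \emph{every} function, however far away or spread out it is. It therefore carries spectral subspaces of $A_\e$ to approximate spectral subspaces of the limit with no loss of dimension, and this replaces compactness. Its adjoint preserves, in the limit, the norm of each \emph{fixed} function, which gives the opposite count together with the rate.

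The tools are known. Unfolding goes back to \cite{ADH}, was developed in \cite{CDG}, and was applied to spectra in \cite{AC}. The comparison of forms through identification operators follows the pattern of Post \cite{Post}. The splitting in Step 1 of Section \ref{s3} is the one used in \cite{Ch}, and Section \ref{s4} uses the smoothed corrector of Zhikov and Pastukhova \cite{ZP}. The closest earlier estimates are the following. In \cite{KS} a relation like the adjoint of the one above is proved on eigenfunctions of $A_0$. For the defect-free medium, Cooper, Kamotski and Smyshlyaev \cite{CKS} obtain resolvent and spectral estimates of order $\e$ through an isometry built from the Floquet--Bloch transform; see also \cite{CC}, and \cite{BDG} for error estimates in random media. In a bounded domain without a defect, Fu \cite{Fu} unfolds a resolvent estimate of order $\e^{1/2}$ to compare the eigenvalues with those of an $\e$-dependent compact two-scale operator, and passes to the limit operator by a separate argument. Our contribution is the intertwining estimate in the presence of a defect, and the observation that it implies the whole theorem. The exponential decay and the identity of essential spectra in \cite{Ch} are not part of that theorem, and we do not reprove them.

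Section \ref{s2} sets up the problem and states the theorem. The intertwining estimate is proved in Section \ref{s3}, apart from a corrector lemma to which Section \ref{s4} is devoted. We deduce the convergence of resolvents and spectral projectors in Section \ref{s5}, and the assertions on spectra and multiplicities in Section \ref{s6}.

\section{Setting, the two-scale operator and the main theorem}\label{s2}

Let $n\ge2$ and $Q=[0,1)^n$. Let $Q_0$ be a Lipschitz domain whose closure lies in the interior of $Q$, such that $Q_1=Q\setminus\overline{Q_0}$ is connected.\footnote{Connectedness of $Q_1$, and hence $n\ge 2$, is implicit in \cite{Ch}: it is necessary for the extension inequality (F1) below, which is used there too.} The defect $\Omega_2$ is a bounded domain of class $C^2$, and $\Omega_1=\R^n\setminus\overline{\Omega_2}$. For $0<\e<1$ we call the cubes $\e(\xi+Q)$, $\xi\in\mathbb Z^n$, \emph{cells}. Among the sets $\e(\xi+Q_0)$, those contained in $\Omega_1$ form $\Omega_0^\e$, and those meeting $\partial\Omega_2$ form $\widetilde\Omega_0^\e$. The components of $I_\e=\Omega_0^\e\cup\widetilde\Omega_0^\e$ are the \emph{inclusions}. Put
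\[
a=a(x,\e)=\begin{cases}a_0\e^2,&x\in\Omega_0^\e,\\ \widetilde a_0(x,\e),&x\in\widetilde\Omega_0^\e,\\ a_i,&x\in\Omega_i\setminus I_\e,\quad i=1,2.\end{cases}
\]
Here $a_0,a_1,a_2$ are positive constants. As in \cite{Ch}, the function $\widetilde a_0$ is measurable and
\begin{equation}\label{tilde}
\text{either}\quad \widetilde a_0=a_0\e^2\quad\text{or}\quad \widetilde A_0\,\e^{2-\theta}\le\widetilde a_0\le\widetilde B_0\,\e^{2-\theta},
\end{equation}
with fixed $\widetilde A_0,\widetilde B_0>0$ and $\theta\in(0,2]$. Letting $C$ denote constants independent of $\e$, we have
\begin{equation}\label{abounds}
C^{-1}\e^2\le a\le C,\qquad \sup_\omega a\le C\inf_\omega a\quad\text{for each inclusion }\omega .
\end{equation}
The self-adjoint operator $A_\e$ in $L^2(\R^n)$ is generated by the form
\[
B_\e(u,\phi)=\int_{\R^n}a\nabla u\cdot\nabla\phi\,dx,\qquad u,\phi\in H^1(\R^n).
\]

All functions are real valued. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product both in $L^2(\R^n)$ and in $\mathcal K=L^2(\R^n\times Q)$. A function of $x$ alone is also regarded as an element of $\mathcal K$. Consider the subspaces
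\[
\mathcal H_0=L^2(\R^n)+L^2(\Omega_1;L^2(Q_0)),\qquad \mathcal V=H^1(\R^n)+L^2(\Omega_1;H^1_0(Q_0))
\]
of $\mathcal K$, where the second summands are extended by zero. Define the positive definite symmetric matrix $\Ah$ by
\begin{equation}\label{ahom}
\Ah\xi\cdot\xi=\inf_{N\in H^1_{\rm per}(Q)}\int_{Q_1}a_1|\xi+\nabla N|^2\,dy,\qquad \xi\in\R^n,
\end{equation}
and let $\mathbf A(x)$ equal $\Ah$ in $\Omega_1$ and $a_2I$ in $\Omega_2$. The limit operator $A_0$ is the self-adjoint operator in $\mathcal H_0$ generated by the form
\[
B_0(u_0+v,w_0+z)=\int_{\R^n}\mathbf A\nabla u_0\cdot\nabla w_0\,dx+a_0(\nabla_yv,\nabla_yz)
\]
on $\mathcal V$. Since $w=w_0+z$ equals $w_0$ for $y\in Q_1$,
\begin{equation}\label{coerc}
\|w_0\|^2_{H^1(\R^n)}\le C\big(B_0(w,w)+\|w\|^2\big).
\end{equation}
With $P$ the orthogonal projector of $\mathcal K$ onto $\mathcal H_0$, we set
\[
R_\e=(A_\e+1)^{-1},\qquad R_0=(A_0+1)^{-1}P.
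\]
These are self-adjoint contractions in $L^2(\R^n)$ and $\mathcal K$. We write $E_\e(\lambda)$ and $E_0(\lambda)$ for the spectral projectors of $A_\e$ and $A_0$ on $(-\infty,\lambda]$. The symbol $\tto$ denotes strong two-scale convergence, whose definition is recalled in Section \ref{s5}.

\begin{theorem}[{\cite[Theorem 2.1]{Ch}}]\label{main}
The following hold as $\e\to0$.
\begin{itemize}
\item[(i)] If $f_\e\tto f$, then $R_\e f_\e\tto R_0f$. Moreover $E_\e(\lambda)f_\e\tto E_0(\lambda)Pf$ whenever $\lambda$ is not an eigenvalue of $A_0$.
\item[(ii)] The spectra converge in the sense of Hausdorff: every $\lambda\in\sigma(A_0)$ is a limit of points $\lambda_\e\in\sigma(A_\e)$, and every limit of points $\lambda_{\e_k}\in\sigma(A_{\e_k})$ with $\e_k\to0$ lies in $\sigma(A_0)$.
\item[(iii)] Let $\lambda_0\notin\ess(A_0)$ be an eigenvalue of $A_0$ of multiplicity $m$. For small $\e$, the spectrum of $A_\e$ in a fixed neighbourhood of $\lambda_0$ consists of exactly $m$ eigenvalues $\lambda_{\e,i}$, counted with multiplicity, and
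\[
|\lambda_{\e,i}-\lambda_0|\le C\e^{1/2},\qquad i=1,\dots,m.
\]
\item[(iv)] If $\e_k\to0$ and eigenvalues $\lambda_{\e_k}$ of $A_{\e_k}$ converge to $\lambda_0\notin\ess(A_0)$, then $\lambda_0$ is an isolated eigenvalue of $A_0$ of finite multiplicity, and for large $k$ the number $\lambda_{\e_k}$ is one of the $\lambda_{\e_k,i}$.
\end{itemize}
\end{theorem}

Besides the Poincar\'e, Friedrichs and Rellich theorems and basic spectral theory, we use three classical facts.
\begin{itemize}
\item[(F1)] For $h\in H^1(Q)$ there is $h'\in H^1(Q)$ with $h'=h$ in $Q_1$ and $\|\nabla h'\|_{L^2(Q)}\le C\|\nabla h\|_{L^2(Q_1)}$; see \cite[\S3.1]{JKO}.
\item[(F2)] If $h\in H^1(\R^n)$ and $-\nabla\cdot\mathbf A\nabla h=F\in L^2(\R^n)$, then
\[
\|h\|_{H^2(\Omega_1)}+\|h\|_{H^2(\Omega_2)}\le C\big(\|F\|+\|h\|_{H^1(\R^n)}\big).
\]
Near $\partial\Omega_2$ this is regularity for the transmission problem \cite[Theorem 4.20]{McL}. Away from it the coefficients are constant.
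\item[(F3)] Let $L_\e=\{x:{\rm dist}(x,\partial\Omega_2)\le3\sqrt n\,\e\}$. Then $\|h\|_{L^2(L_\e\cap\Omega_i)}\le C\e^{1/2}\|h\|_{H^1(\Omega_i)}$ for $i=1,2$. This is the one-dimensional embedding $H^1\subset L^\infty$ applied along the normals to $\partial\Omega_2$.
\end{itemize}

\section{Approximate intertwining of the resolvents of $A_\e$ and $A_0$}\label{s3}

The unfolding operator $U_\e:L^2(\R^n)\to\mathcal K$ is the isometry given by
\[
(U_\e f)(x,y)=f(\e\xi+\e y),\qquad x\in\e(\xi+Q).
\]
Its adjoint is
\[
(U_\e^*F)(\e\xi+\e y)=\e^{-n}\int_{\e(\xi+Q)}F(x,y)\,dx .
\]
Let $\Gamma_\e\subset L_\e$ be the union of the cells whose closures meet $\partial\Omega_2$, and let $\chi_\e(x)$ be its characteristic function. Any other cell either lies in $\Omega_1$ and contains an inclusion with $a=a_0\e^2$, or lies in $\Omega_2$ and contains no inclusion. Put
\[
J_\e=U_\e(1-\chi_\e)=(1-\chi_\e)U_\e .
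\]
The operator $U_\e U_\e^*$ averages in $x$ over cells, and $|\Gamma_\e|\to0$. Hence
\begin{equation}\label{strong}
U_\e U_\e^*\to I,\qquad J_\e J_\e^*\to I\qquad\text{strongly in }\mathcal K.
\end{equation}
For $h\in H^1(\R^n)$, the Poincar\'e inequality in each cell gives $\|U_\e h-h\|\le C\e\|\nabla h\|$. Together with (F3) and the identity $J_\e^*h-h=J_\e^*(h-J_\e h)-\chi_\e h$, this yields
\begin{equation}\label{slow}
\|\chi_\e h\|+\|J_\e h-h\|+\|J_\e^*h-h\|\le C\e^{1/2}\|h\|_{H^1(\R^n)} .
\end{equation}

Let $D_\e$ be the operator $-\nabla\cdot a\nabla$ on $I_\e\cap\Gamma_\e$ with Dirichlet conditions. Define a self-adjoint contraction $S_\e$ in $L^2(\R^n)$ as $(D_\e+1)^{-1}$ on $L^2(I_\e\cap\Gamma_\e)$ and zero on the orthogonal complement.

\begin{theorem}\label{key}
There is a constant $C_0$ such that, for small $\e$,
\[
\|J_\e R_\e-R_0J_\e\|+\|\chi_\e R_\e-S_\e\chi_\e\|\le\delta_\e:=C_0\e^{1/2}.
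\]
\end{theorem}

\begin{proof}
Fix $f\in L^2(\R^n)$ and $G\in\mathcal K$ of norm one, and put $u=R_\e f$ and $w=w_0+z=R_0G$. Then
\begin{equation}\label{energy}
B_\e(u,u)+\|u\|^2\le1,\qquad B_0(w,w)+\|w\|^2\le1 .
\end{equation}
We write $X\approx Y$ if $X-Y$ is at most $C\e^{1/2}$ in absolute value (for numbers) or in $L^2$ norm (for functions), with $C$ independent of $\e$, $f$ and $G$.

\textbf{Step 1.} We split $u=\tu+v$, where $v\in H^1_0(I_\e)$ is extended by zero and is determined by
\begin{equation}\label{split}
B_\e(v,\phi)=B_\e(u,\phi)\qquad\text{for all }\phi\in H^1_0(I_\e).
\end{equation}
The Friedrichs inequality in the inclusions and (\ref{abounds}) give $\|v\|^2\le C\e^2\|\nabla v\|^2\le CB_\e(v,v)\le C$. On an inclusion $\omega=\e(\xi+Q_0)$, the function $\tu$ minimizes $\int_\omega a|\nabla h|^2$ over $h\in u+H^1_0(\omega)$. Comparing it with the rescaled extension from (F1) and using (\ref{abounds}), we get
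\[
\|\nabla\tu\|_{L^2(\omega)}\le C\|\nabla u\|_{L^2(\e(\xi+Q_1))}.
\]
Outside $I_\e$ we have $\tu=u$ and $a\ge\min(a_1,a_2)$. Summing over the inclusions,
\begin{equation}\label{tu}
\|\tu\|_{H^1(\R^n)}\le C .
\end{equation}

\textbf{Step 2.} By (\ref{split}) and the equation for $u$, we have $B_\e(v,\phi)+(v,\phi)=(f-\tu,\phi)$ for all $\phi\in H^1_0(I_\e\cap\Gamma_\e)$. This says that $\chi_\e v=S_\e\chi_\e(f-\tu)$. By (\ref{slow}) and (\ref{tu}),
\[
\chi_\e u-S_\e\chi_\e f=(I-S_\e)\chi_\e\tu\approx0 ,
\]
which bounds the second norm in the theorem.

\textbf{Step 3.} Testing the equation for $w$ with functions of $x$ alone gives $-\nabla\cdot\mathbf A\nabla w_0=\int_Q(G-w)\,dy$. So by (\ref{coerc}), (\ref{energy}) and (F2),
\begin{equation}\label{H2}
\|w_0\|_{H^2(\Omega_1)}+\|w_0\|_{H^2(\Omega_2)}\le C .
\end{equation}
This allows us to add the usual corrector to $w_0$. The following lemma is proved in Section \ref{s4}.

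\begin{lemma}\label{corr}
There is $w_\e\in H^1(\R^n)$ such that $w_\e\approx w_0$ and
\[
B_\e(u,w_\e)\approx\int_{\R^n}\mathbf A\nabla\tu\cdot\nabla w_0\,dx .
\]
\end{lemma}

\textbf{Step 4.} By the formulas for $U_\e$ and $U_\e^*$, we have $J_\e v\in L^2(\Omega_1;H^1_0(Q_0))$ and $J_\e^*z\in H^1_0(\Omega_0^\e\setminus\Gamma_\e)$, with
\[
\nabla_yJ_\e v=\e J_\e\nabla v,\qquad J_\e^*\nabla_yz=\e\nabla J_\e^*z .
\]
Together with (\ref{split}) this gives the exact identity
\begin{equation}\label{soft}
a_0(\nabla_yJ_\e v,\nabla_yz)=a_0\e^2(\nabla v,\nabla J_\e^*z)=B_\e(u,J_\e^*z).
\end{equation}
Take the test functions
\[
W=\tu+J_\e v\in\mathcal V,\qquad \phi=w_\e+J_\e^*z\in H^1(\R^n).
\]
By (\ref{slow}) and Lemma \ref{corr}, $W\approx J_\e u$ and $\phi\approx J_\e^*w$. In particular $(W,w)\approx(J_\e u,w)\approx(u,\phi)$. Using the equations for $w$ and $u$, and then (\ref{soft}), we find
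\begin{align*}
\big((J_\e R_\e-R_0J_\e)f,G\big)&=(J_\e u,G)-(f,J_\e^*w)\approx(W,G)-(f,\phi)\\
&=B_0(W,w)+(W,w)-B_\e(u,\phi)-(u,\phi)\\
&\approx B_0(W,w)-B_\e(u,\phi)\\
&=\int_{\R^n}\mathbf A\nabla\tu\cdot\nabla w_0\,dx-B_\e(u,w_\e).
\end{align*}
The last expression is $\approx0$ by Lemma \ref{corr}. Taking the supremum over $f$ and $G$ bounds the first norm.
\end{proof}

\section{Proof of Lemma \ref{corr}}\label{s4}

\begin{proof}
We sum over repeated indices, and write $p^\e(x)=p(x/\e)$ for periodic $p$.

\textbf{Step 1.} Let $N_j\in H^1_{\rm per}(Q)$ be a minimizer in (\ref{ahom}) for $\xi=e_j$. It exists by (F1) and the Poincar\'e inequality. Put $q_j=e_j+\nabla N_j$. By the Euler equation, the periodic field $a_1\one_{Q_1}q_j$ is divergence free and has mean $\Ah e_j$. Hence there are $\sigma_j^{kl}=-\sigma_j^{lk}\in H^1_{\rm per}(Q)$ such that
\begin{equation}\label{flux}
g_j:=a_1\one_{Q_1}q_j-\Ah e_j\quad\text{has components}\quad g_j^k=\partial_l\sigma_j^{kl}.
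\end{equation}
Indeed, one takes the Fourier coefficients of $\sigma_j^{kl}$ to be $(\kappa_l\hat g_j^k(\kappa)-\kappa_k\hat g_j^l(\kappa))/(2\pi i|\kappa|^2)$ for $\kappa\in\mathbb Z^n\setminus\{0\}$.

\textbf{Step 2.} The Steklov average $Mh(x)=\int_Qh(x+\e y)\,dy$ commutes with derivatives, maps $L^2$ into $L^\infty$, and satisfies
\begin{equation}\label{stek}
\|p^\e Mh\|\le\|p\|_{L^2(Q)}\|h\|,\qquad\|Mh-h\|\le\sqrt n\,\e\|\nabla h\| .
\end{equation}
For the first bound, use $|Mh|^2\le M(h^2)$ and Fubini's theorem. For the second, integrate $\nabla h$ along segments.

Choose a Lipschitz function $0\le\eta\le1$ with $|\nabla\eta|\le C/\e$, which vanishes where ${\rm dist}(x,\Omega_2)\le2\sqrt n\,\e$ and equals one where ${\rm dist}(x,\Omega_2)\ge3\sqrt n\,\e$. Put $h=\eta\nabla w_0$ and $\psi=Mh$. Then $\psi$ is Lipschitz and vanishes on $\Omega_2\cup\Gamma_\e$. By (\ref{H2}) and (F3) we have $\|\nabla w_0\|_{L^2(L_\e)}\le C\e^{1/2}$, and therefore $\|h\|\le C$ and $\e\|\nabla h\|\le C\e^{1/2}$. It now follows from (\ref{stek}) that
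\begin{equation}\label{psi}
\nabla w_0\approx\one_{\Omega_2\setminus\Gamma_\e}\nabla w_0+\psi,\qquad\|p^\e\psi\|\le C,\qquad\e\,p^\e\nabla\psi\approx0
\end{equation}
for each fixed periodic $p\in L^2(Q)$. Define $w_\e=w_0+\e N_j^\e\psi_j$. By (\ref{psi}), this function belongs to $H^1(\R^n)$, and
\begin{equation}\label{grad}
w_\e\approx w_0,\qquad\nabla w_\e\approx\one_{\Omega_2\setminus\Gamma_\e}\nabla w_0+q_j^\e\psi_j .
\end{equation}

\textbf{Step 3.} The fields $a\nabla u$ and $\mathbf A\nabla\tu$ are bounded in $L^2$ by (\ref{abounds}), (\ref{energy}) and (\ref{tu}), and they coincide on $\Omega_2\setminus\Gamma_\e$. On $\Omega_1\setminus\Gamma_\e$, the field $a\nabla u$ differs from $a_1\one_{Q_1}^\e\nabla\tu$ only in the inclusions, where its $L^2$ norm is at most $\sqrt{a_0}\,\e$ by (\ref{energy}). Substituting (\ref{psi}) and (\ref{grad}), we obtain
\[
B_\e(u,w_\e)-\int_{\R^n}\mathbf A\nabla\tu\cdot\nabla w_0\,dx\approx\int_{\R^n}\psi_j\,g_j^\e\cdot\nabla\tu\,dx .
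\]
The matrix $\Sigma^{kl}=\e(\sigma_j^{kl})^\e\psi_j$ is skew-symmetric with entries in $H^1(\R^n)$. Hence $\int\partial_l\Sigma^{kl}\,\partial_k\tu\,dx=0$, as one sees by approximating $\tu$ with smooth functions. On the other hand, $\partial_l\Sigma^{kl}\approx(g_j^k)^\e\psi_j$ by (\ref{flux}) and (\ref{psi}). So the integral on the right is $\approx0$.
\end{proof}

\section{Two-scale convergence of the resolvents and of the spectral projectors}\label{s5}

A bounded family $g_\e$ in $L^2(\R^n)$ converges weakly two-scale to $g\in\mathcal K$ if $(g_\e,\varphi b^\e)\to(g,\varphi(x)b(y))$ for all $\varphi\in C_0^\infty(\R^n)$ and all smooth periodic $b$. A bounded family $f_\e$ converges strongly two-scale to $f$ if $(f_\e,g_\e)\to(f,g)$ for all such $g_\e$.

Both notions have a well known description by unfolding \cite{CDG}. We have $U_\e(\varphi b^\e)=(U_\e\varphi)b\to\varphi b$, and these products span a dense subspace of $\mathcal K$. So weak two-scale convergence means that $U_\e g_\e\rightharpoonup g$. Consequently
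\begin{equation}\label{equiv}
f_\e\tto f\quad\Longleftrightarrow\quad U_\e f_\e\to f\ \text{ in }\mathcal K.
\end{equation}
For the implication from left to right, take first $g_\e=\varphi b^\e$ and then $g_\e=f_\e$, which gives weak convergence and convergence of the norms. The converse is immediate.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $f_\e\tto f$. By (\ref{equiv}) and $|\Gamma_\e|\to0$, we have $J_\e f_\e\to f$ and $\|\chi_\e f_\e\|=\|\chi_\e U_\e f_\e\|\to0$. Theorem \ref{key} gives
\[
\|U_\e R_\e f_\e-R_0J_\e f_\e\|\le\|(J_\e R_\e-R_0J_\e)f_\e\|+\|\chi_\e R_\e f_\e\|\le\delta_\e\|f_\e\|+\|\chi_\e f_\e\|\to0 .
\]
Thus $R_\e f_\e\tto R_0f$.

Taking $f_\e=U_\e^*f$, which is allowed by (\ref{strong}), we see that $U_\e R_\e U_\e^*\to R_0$ strongly in the fixed space $\mathcal K$. When self-adjoint contractions converge strongly, so do their spectral projectors on $[\mu,\infty)$, provided $\mu$ is not an eigenvalue of the limit \cite[Theorem VIII.24]{RS}. For $\lambda\ge0$ and $\mu=(1+\lambda)^{-1}$ this reads $U_\e E_\e(\lambda)U_\e^*\to E_0(\lambda)P$. Hence, for any $f_\e\tto f$,
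\[
U_\e E_\e(\lambda)f_\e=\big(U_\e E_\e(\lambda)U_\e^*\big)U_\e f_\e\to E_0(\lambda)Pf .
\]
For $\lambda<0$ all the projectors vanish.
\end{proof}

\section{Multiplicity of the eigenvalues and Hausdorff convergence of the spectra}\label{s6}

The map $\lambda\mapsto(1+\lambda)^{-1}$ takes the spectra of $A_\e$ and $A_0$ onto the nonzero spectra of $R_\e$ and $R_0$, preserving multiplicities and essential spectra. Fix $\lambda_0\ge0$ and put $\mu=(1+\lambda_0)^{-1}$. For a bounded self-adjoint operator $S$ and $r\ge0$, let $d(S,r)\le\infty$ be the rank of its spectral projector on $[\mu-r,\mu+r]$. For any subspace $X$,
\begin{equation}\label{count}
\|(S-\mu)x\|\le r\|x\|\ \text{ for all }x\in X\quad\Longrightarrow\quad\dim X\le d(S,r).
\end{equation}
Otherwise the projector would annihilate some nonzero $x\in X$, and then $\|(S-\mu)x\|>r\|x\|$.

\begin{lemma}\label{dims}
Fix $r\ge0$ and an integer $k\le d(R_0,r)$. For small $\e$,
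\begin{align}
d(R_\e,r)&\le d(R_0,r+\delta_\e)+d(S_\e,r+\delta_\e),\label{upper}\\
d(R_\e,2r+2\delta_\e)&\ge k.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
The map $\mathcal Jf=(J_\e f,\chi_\e f)$ is an isometry of $L^2(\R^n)$ into $\mathcal K\oplus L^2(\R^n)$. By Theorem \ref{key},
\begin{equation}\label{iso}
\|(R_0\oplus S_\e-\mu)\mathcal Jf\|\le\|(R_\e-\mu)f\|+\delta_\e\|f\| .
\end{equation}
To get (\ref{upper}), apply (\ref{count}) to the image under $\mathcal J$ of the spectral subspace of $R_\e$ for $[\mu-r,\mu+r]$.

Next, fix a $k$-dimensional subspace $X$ of the spectral subspace of $R_0$ for the same interval. By (\ref{strong}), for small $\e$ we have $\|w\|\le2\|J_\e^*w\|$ for all $w\in X$. Taking adjoints in Theorem \ref{key}, we obtain
\[
\|(R_\e-\mu)J_\e^*w\|\le\|(R_0-\mu)w\|+\delta_\e\|w\|\le2(r+\delta_\e)\|J_\e^*w\| .
\]
Now (\ref{count}), applied to $J_\e^*X$, gives (\ref{lower}).
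\end{proof}

It remains to check that the inclusions in $\Gamma_\e$ contribute nothing in the gaps.

\begin{lemma}\label{layer}
If $\lambda_0\notin\ess(A_0)$, there is $\rho>0$ such that $d(S_\e,\rho)=0$ for small $\e$.
\end{lemma}

\begin{proof}
Let $T$ be the Dirichlet operator $-a_0\Delta$ in $Q_0$. The operator $D_\e$ is a direct sum over inclusions. By (\ref{tilde}) and rescaling, each summand is either unitarily equivalent to $T$ or bounded below by $C^{-1}\e^{-\theta}$. Hence
\[
\sigma(S_\e)\subset[0,C\e^\theta]\cup\{(1+\nu)^{-1}:\nu\in\sigma(T)\}.
\]
As $\ess(R_0)$ is closed, it suffices to show that it contains the second set.

Let $T\varphi=\nu\varphi$ with $\|\varphi\|_{L^2(Q_0)}=1$, and let $h_k$ be an orthonormal sequence in $L^2$ supported in a fixed ball in $\Omega_1$. By Rellich's theorem, $\|h_k\|_{H^{-1}(\R^n)}\to0$. The functions $z_k=h_k(x)\varphi(y)\in\mathcal V$ are orthonormal. Write $w=w_0+z$ for $(1+\nu)R_0z_k-z_k\in\mathcal V$. Since $B_0(z_k,w)=\nu(z_k,z)$,
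\[
B_0(w,w)+\|w\|^2=\nu(z_k,w)-B_0(z_k,w)=\nu(z_k,w_0)\le\nu\|h_k\|_{H^{-1}(\R^n)}\|w_0\|_{H^1(\R^n)} .
\]
By (\ref{coerc}), $\|w\|\to0$ as $k\to\infty$. Weyl's criterion gives $(1+\nu)^{-1}\in\ess(R_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)--(iv)]
\textbf{Step 1.} Suppose that $\lambda_0\notin\ess(A_0)$, and let $m=\dim\ker(A_0-\lambda_0)$, which is finite and may be zero. Choose $\rho\in(0,\mu)$ so small that $d(R_0,\rho)=m$ and Lemma \ref{layer} applies. By (\ref{lower}) with $r=0$ and (\ref{upper}) with $r=\rho/2$, for small $\e$ we have
\[
m\le d(R_\e,2\delta_\e)\le d(R_\e,\rho/2)\le m .
\]
So the spectrum of $R_\e$ within distance $\rho/2$ of $\mu$ consists of exactly $m$ eigenvalues, all within $2C_0\e^{1/2}$ of $\mu$. Since $t\mapsto t^{-1}-1$ is Lipschitz near $\mu$, this proves (iii).

\textbf{Step 2.} Let $\lambda_{\e_k}\in\sigma(A_{\e_k})$ converge to $\lambda_0$. If $\lambda_0\notin\ess(A_0)$, then for large $k$ the point $(1+\lambda_{\e_k})^{-1}$ must be one of the $m$ eigenvalues from Step 1. In particular $m\ge1$. This proves (iv), and shows that $\lambda_0\in\sigma(A_0)$ in every case.

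Conversely, if $\lambda_0\in\sigma(A_0)$, then $d(R_0,r)\ge1$ for every $r>0$. By (\ref{lower}), ${\rm dist}(\mu,\sigma(R_\e))\to0$. This completes the proof of (ii).
\end{proof}

\begin{remark}
Compactness of the eigenfunctions, which precedes spectral convergence in \cite{Ch}, follows here as a consequence. Let $u^\e$ be a normalized eigenfunction for one of the $\lambda_{\e,i}$. By (\ref{iso}), $\|(R_0\oplus S_\e-\mu)\mathcal Ju^\e\|\le3\delta_\e$. The spectral subspace of $R_0\oplus S_\e$ for $[\mu-\rho,\mu+\rho]$ is $\ker(A_0-\lambda_0)\oplus\{0\}$. Therefore
\[
{\rm dist}\big(U_\e u^\e,\ker(A_0-\lambda_0)\big)\le C\e^{1/2}.
\]
The kernel is finite dimensional, so by (\ref{equiv}) a subsequence of $u^\e$ converges strongly two-scale to a normalized eigenfunction of $A_0$.
\end{remark}

Together with Section \ref{s5}, the above establishes all the assertions of Theorem \ref{main}, for both alternatives in (\ref{tilde}).

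\end{document}
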